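\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Presym}{\mathsf{Pre}\textrm{-}\mathsf{Sym}}
\newcommand{\Zk}{\mathsf{Z}^{\le k}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Deformations of singular pre-symplectic structures]{Deformations of singular pre-symplectic structures\\ and the Fedosov dg Lie algebra}
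\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the closed two-forms of rank at most $k$ near a given one, without assuming that the rank is constant. The given form may have generic singularities of any corank. On a compact manifold, we identify a full neighborhood of such a form with an open set of Maurer-Cartan elements of a dg Lie algebra, modulo a free group action. When the rank is constant, this dg Lie algebra is quasi-isomorphic to the Koszul $L_\infty$-algebra of Sch\"atz and Zambon. The key step is a stability theorem for factorizations of forms of bounded rank. We also give a criterion for unobstructedness, and an obstructed example on the four-sphere.
\end{abstract}

\maketitle
\tableofcontents

\section*{\textsf{Introduction}}

Let $M$ be a manifold of dimension $n$, and let $k=2r$ be a positive even integer. This paper is concerned with the space $\Zk(M)$ of $2$-forms $\eta$ such that
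\begin{itemize}
\item[i)] $d\eta=0$, and
\item[ii)] the rank of $\eta$ is everywhere at most $k$, that is, $\eta^{r+1}=0$.
\end{itemize}
For $n\le k+1$ the second condition is empty and the space is linear. We therefore assume $n\ge k+2$.

The forms of constant rank $k$ make up a subset $\Presym^k(M)$. Sch\"atz and Zambon \cite[Theorem 3.19]{SZ} parametrized a neighborhood of any point of this subset by the small Maurer-Cartan elements of their Koszul $L_\infty$-algebra. Their construction inverts $\eta$ on a complement to its kernel, so it is unavailable as soon as the rank drops at one point. This is a serious restriction. The pull-back of a symplectic form on a $k$-manifold drops rank at every critical point of the map, and on even-dimensional spheres $\Presym^k(M)$ is empty.

Our goal is to remove the constant rank assumption. We call a closed $2$-form {\em generic} if it can be written as
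$$\eta=\theta^*\omega,$$
where $(\nu,\omega)$ is a symplectic vector bundle of rank $k$ and $\theta\colon TM\to\nu$ is a bundle map transverse to the stratification by rank. Pre-symplectic forms of rank $k$ are generic. So are the pull-backs of a symplectic form on a $k$-manifold along a dense set of maps. No bound is imposed on the corank of $\theta$.

Two problems arise which are absent in constant rank.
\begin{itemize}
\item[i)] The form $\eta$ meets the singular locus of the variety defined by $\eta^{r+1}=0$, and there are no fibrewise charts near those points. We show that nevertheless {\em every} nearby form of rank at most $k$ equals $(\theta+\alpha)^*\omega$ for a small $\alpha$ (Theorem \ref{thm:factor}).
\item[ii)] There is no bivector field from which to build brackets. We use instead the fibrewise Poisson bracket of $\nu$, and realize $\eta$ as the central curvature of a connection with values in formal Hamiltonian functions on $\nu$.
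\end{itemize}
The second step produces a dg Lie algebra $\g$, which we call the {\em Fedosov dg Lie algebra} of $\eta$. An element $a\in\g^1$ has a leading component $a_1\in\Omega^1(M,\nu)$. Let $\MC^\circ(\g)$ be the set of solutions of $Da+\frac12\{a,a\}=0$ for which $\theta+a_1$ is still transverse. A group $\cG$ of fibrewise formal symplectomorphisms acts freely on this set. The following statement combines Theorems \ref{thm:main} and \ref{thm:koszul}.

\begin{thm*}
Let $\eta$ be a generic form on a compact manifold $M$. Then $\MC^\circ(\g)$ is an open neighborhood of $0$ in the set of Maurer-Cartan elements, and
$$\boxed{\ \MC^\circ(\g)/\cG\;\longrightarrow\;\Zk(M),\qquad a\longmapsto(\theta+a_1)^*\omega\ }$$
is a homeomorphism onto a $\mathcal C^\infty$-open neighborhood of $\eta$. The image consists of all generic forms whose symplectic bundle is isomorphic to $\nu$. If $\eta$ has constant rank, then $\g$ is quasi-isomorphic to the Koszul $L_\infty$-algebra, compatibly with the two parametrizations.
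\end{thm*}

In constant rank the result needs no compactness, and covers a $\mathcal C^0$-neighborhood of $\eta$ as well as its whole path component in $\Presym^k(M)$, see Remark \ref{rem:regular}. The price for allowing singularities is that $\g$ has infinite rank and that one has to divide by $\cG$. Without transversality the factorization in i) fails, see Example \ref{ex:fail}.

\medskip
We comment on earlier work in three directions.
\begin{itemize}
\item {\em Deformations of closed forms:} The results of \cite{SZ} were complemented by a Dirac-geometric construction and independence of choices \cite{SZDirac,GMS}, by a comparison of equivalences \cite{SZgauge}, and by an analogue for regular Poisson structures \cite{GTZ}. Goto \cite{Goto} and Papayanov \cite{Pap} treat closed forms of any degree with fixed pointwise type. All of these keep the rank constant. Kim and Oh \cite{KO} consider generic closed $2$-forms with no bound on the rank. They attach to each stratum the $L_\infty$-algebra of the coisotropic deformation problem, which is a different question from ours.
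\item {\em Formal geometry:} The recursion in Section \ref{sec:fedosov} is that of Fedosov \cite{Fed}, in the classical form of Emmrich and Weinstein \cite{EW}. Kontsevich \cite{Kon} used formal Hamiltonian vector fields for pre-symplectic forms of constant rank. The idea of running such a recursion across singularities by means of the de~Rham--Saito lemma \cite{Saito} comes from Malgrange's Frobenius theorem with singularities \cite{Mal2}.
\item {\em Stability of singularities:} Theorem \ref{thm:factor} says that a singular conormal sheaf stays locally free under perturbation. Results of this kind for tangent sheaves in algebraic families are due to Cukierman and Pereira \cite{CP} and to Pereira and dos Santos \cite{PdS}. The first step of our proof is in the spirit of the stability of singular points of integrable $1$-forms \cite{CLN}. We know of no earlier version of Theorem \ref{thm:factor} for smooth perturbations.
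\end{itemize}

\bigskip
\noindent{\bf Structure of the paper:}

Section \ref{sec:generic} introduces generic forms and proves a division lemma. Section \ref{sec:factor} deals with the rank condition. Section \ref{sec:fedosov} deals with closedness and contains the main theorem. Section \ref{sec:koszul} makes the comparison with the Koszul $L_\infty$-algebra, and Section \ref{sec:obstr} discusses obstructions. The appendix states the classical results that we quote.

\medskip
\noindent{\bf Convention:}
Convergence means $\mathcal C^\infty$-convergence on compact sets. A section is {\em flat along} a submanifold if all its derivatives vanish there. The zero multivector counts as decomposable.

\section{\textsf{Pre-symplectic structures with generic singularities}}\label{sec:generic}

We begin with maps between abstract vector bundles, since an induction in Section \ref{sec:factor} will change the base manifold.

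\subsection{Generic bundle maps}

Let $F$ and $E$ be vector bundles of ranks $k$ and $n\ge k+2$ over a manifold $N$ of any dimension. For a bundle map $\theta\colon F\to E$, the {\em corank} at a point is the dimension of the kernel there. We put
$$\Theta:=\wedge^k\theta\in\Gamma(\wedge^kE\otimes\det F^*).$$

\begin{definition}
The map $\theta$ is \emph{generic} if, as a section of $\Hom(F,E)$, it is transverse to the submanifold of maps of corank $s$, for every $s$.
\end{definition}

A generic map is injective on a dense open set. Let $W$ be the space of real $(n-k+s)\times s$ matrices and $P$ an open ball in a Euclidean space. The {\em model of corank $s$} is the map
$$\theta(x,p)=\diag(1_{k-s},x)\colon\RR^k\to\RR^n,\qquad(x,p)\in W\times P.$$
For the model, $\Theta$ is a non-zero homogeneous polynomial of degree $s$ in $x$.

\begin{lemma}\label{lem:normal}
Let $\theta$ be generic, with corank $s$ at $o\in N$. There are local frames, and coordinates centered at $o$, in which $\theta$ is the model of corank $s$. If $\theta_j\to\theta$, then for large $j$ the same holds for $\theta_j$ on a fixed neighborhood of $o$, with frames and coordinates converging to those for $\theta$. In particular $\theta_j$ is generic near any given compact set for large $j$.
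\end{lemma}

\begin{proof}
Choose frames with $\theta(o)=\diag(1_{k-s},0)$ and write $\theta=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$. Near $o$ the block $a$ is invertible, and row and column operations turn $\theta$ into $\diag(1_{k-s},x)$ with $x=e-ca^{-1}b$. This Schur complement defines a corank-preserving submersion from the matrices with invertible $a$ to $W$. Hence transversality at $o$ means that the function $x$ is a submersion at $o$, and $\theta$ is generic wherever $x$ is a submersion. Complete $x$ to a chart $(x,p)$. For $\theta_j$, use the same formulas and the same functions $p$.
\end{proof}

\subsection{A division lemma}

An {\em admissible complex} is a complex
$$0\to C^0\to\dots\to C^l,\qquad l\le3,$$
of algebraic representations of $GL(F)\times GL(E)$, whose differentials depend polynomially and equivariantly on $\theta\in\Hom(F,E)$, and which is exact at $C^0,\dots,C^{l-1}$ when $\theta$ is injective. We need three examples.
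\begin{itemize}
\item[$(\mathrm K_d)$] For $d\ge1$, the first four terms (three if $d=1$) of
$$0\to S^dF\xrightarrow{\ \delta\ }E\otimes S^{d-1}F\xrightarrow{\ \delta\ }\dots\xrightarrow{\ \delta\ }\wedge^dE\xrightarrow{\wedge\Theta}\wedge^{d+k}E\otimes\det F^*.$$
Here $\delta=\sum_i\theta(y^i)\wedge\partial/\partial y^i$ for a basis $(y^i)$ of $F$. For injective $\theta$, exactness is the polynomial Poincar\'e lemma.
\item[$(\mathrm L)$] The complex $0\to\wedge^2F\to\wedge^2E\to E\otimes\wedge^{k+1}E\otimes\det F^*$, whose maps are $\wedge^2\theta$ and $\beta\mapsto(v\mapsto\iota_v\beta\wedge\Theta)$.
\item[$(\mathrm P)$] Let $Q$ be the symmetric bilinear map on $\wedge^kE$ with $Q(\xi,\xi)(Y)=\iota_Y\xi\wedge\xi$ for $Y\in\wedge^{k-1}E^*$. The Pl\"ucker equations $Q(\xi,\xi)=0$ characterize decomposable $\xi$, and their linearization at $\xi\neq0$ cuts out the tangent space to the cone of decomposables. This gives the admissible complex
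$$0\to\mathfrak{sl}(F)\xrightarrow{\theta\circ}\Hom(F,E)\xrightarrow{\ L\ }\wedge^kE\xrightarrow{Q(\Theta,\cdot)}\wedge^{k-1}E\otimes\wedge^{k+1}E,$$
where $L(u)=\frac{d}{dt}\big|_{0}\wedge^k(\theta+tu)$ and we omitted the powers of $\det F^*$.
\end{itemize}

The next lemma is a version of the de~Rham--Saito lemma \cite{Saito}.

\begin{lemma}\label{lem:division}
Consider an admissible complex.
\begin{enumerate}
\item[(i)] For the model, the complex $\RR[W]\otimes C^\bullet$ is exact in degrees $<l$.
\item[(ii)] For generic $\theta$, the complex of smooth sections is exact in degrees $<l$.
\item[(iii)] Let $N$ be compact, $\theta$ generic and $\theta_j\to\theta$. Let $\gamma_j\in\Gamma(C^q)$, $0<q<l$, be cocycles for $\theta_j$ with $\gamma_j\to0$. Then for $j\ge j_0$ they have primitives $u_j$ with $u_j\to0$. The index $j_0$ depends only on the sequence $(\theta_j)$.
\end{enumerate}
\end{lemma}

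\begin{proof}
(i) The case $s=0$ is trivial. Otherwise let $J\subset\RR[W]$ be the ideal of maximal minors of $x$. Its height is $n-k+1\ge3$. After localizing at a prime which does not contain $J$, the map $\theta$ is split injective, hence equivalent to a constant injective map. By equivariance the localized complex is exact in degrees $<l$.

Suppose the cohomology in degrees $<l$ is non-zero, and let $\mathfrak p$ be a minimal prime of its support. Then $\mathfrak p\supset J$, so $\RR[W]_{\mathfrak p}$ has depth at least $3$. The localized cohomology is non-zero and of finite length. This contradicts the acyclicity lemma (A1).

(ii) Lemma \ref{lem:normal}, item (i) and flatness (A2) give exactness on germs. Local primitives are patched by a partition of unity.

(iii) Cover $N$ by finitely many neighborhoods as in Lemma \ref{lem:normal}; this fixes $j_0$. On each of them, the convergent frames and coordinates reduce us to the case $\theta_j=\theta$. By (ii) the differential then maps $\Gamma(C^{q-1})$ onto the Fr\'echet space of cocycles, so null sequences lift by (A3). Patch with a partition of unity.
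\end{proof}

\subsection{Generic forms}

Let $(\nu,\omega)$ be a symplectic vector bundle of rank $k$ over $M$. We view $\theta\in\Omega^1(M,\nu)$ also as a map from $F=\nu^*$ to $E=T^*M$, and write $\theta^*\omega$ for the $2$-form $(X,Y)\mapsto\omega(\theta X,\theta Y)$. We trivialize $\det\nu^*$ by $\omega^r/r!$, so that $\Theta=(\theta^*\omega)^r/r!$.

\begin{definition}
A form $\eta\in\Zk(M)$ is \emph{generic} if $\eta=\theta^*\omega$ for some $(\nu,\omega)$ and some generic $\theta$. We call $(\nu,\omega)$ its \emph{normal bundle}, and define the \emph{horizontal forms} by
$$\Omega_\hor(M):=\{\beta\in\Omega(M)\mid\eta^r\wedge\beta=0\}.$$
\end{definition}

The horizontal forms are a subcomplex of $\Omega(M)$, with cohomology $H_\hor(M)$. Differentiating $\eta_t^{r+1}=0$ shows that the velocity of a curve in $\Zk(M)$ through $\eta$ is a closed horizontal $2$-form.

\begin{lemma}\label{lem:unique}
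If $\theta^*\omega=\theta'^*\omega'$ with $\theta$ and $\theta'$ generic, there is a unique symplectic isomorphism $g\colon\nu\to\nu'$ with $\theta'=g\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:division} for $(\mathrm K_1)$, the maps $\theta$ and $\theta'$ identify $\Gamma(\nu^*)$ and $\Gamma(\nu'^*)$ with the same $\mathcal C^\infty(M)$-module $\Omega^1_\hor(M)$. This gives a unique bundle isomorphism $g$ with $\theta'=g\theta$. It is symplectic on the dense set where $\theta\colon TM\to\nu$ is onto, hence everywhere.
\end{proof}

\begin{example}\label{ex:generic}
(a) A pre-symplectic form of rank $k$ with kernel $K$ is generic, with $\nu=TM/K$. Its horizontal forms are those which vanish on $K$, as in \cite{SZ}.

(b) Let $(X,\omega)$ be a symplectic $k$-manifold. By Thom's jet transversality theorem, $df\colon TM\to f^*TX$ is generic for a dense set of maps $f\colon M\to X$, and then $f^*\omega$ is generic. In particular every manifold of dimension at least $k+2$ carries generic forms.

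(c) By Lemma \ref{lem:unique}, local presentations $\eta=\theta^*\omega$ glue. So a form which is locally as in (b) is generic.
\end{example}

\section{\textsf{Factorizing forms of bounded rank}}\label{sec:factor}

This section treats the rank condition alone; closedness plays no role in it.

\subsection{Stability of the factorization}

\begin{theorem}\label{thm:factor}
Let $M$ be compact and $\theta\in\Omega^1(M,\nu)$ generic. Let $\eta_j$ be $2$-forms of rank at most $k$ which converge to $\theta^*\omega$. Then for large $j$ there are generic $\theta_j\in\Omega^1(M,\nu)$ with
$$\eta_j=\theta_j^*\omega\qquad\text{and}\qquad\theta_j\to\theta.$$
\end{theorem}

We derive this from the following statement, whose proof occupies Subsection \ref{subsec:proof}.

\begin{proposition}\label{prop:stable}
Let $\theta\colon F\to E$ be a generic map over $N$, and let $\Theta_j\to\Theta$ be pointwise decomposable sections of $\wedge^kE\otimes\det F^*$. Over any relatively compact open subset of $N$ there are, for large $j$, maps $\theta_j\to\theta$ such that
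\begin{equation}\label{eq:linear}
\theta_j(f)\wedge\Theta_j=0\qquad\text{for all }f\in F.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
The forms $\Theta_j=\eta_j^r/r!$ are decomposable and converge to $\Theta$. Let $\theta_j$ be given by Proposition \ref{prop:stable}; it is generic for large $j$. By Lemma \ref{lem:normal} the $k$-jet of $\Theta$ vanishes nowhere. The same then holds for $\Theta_j$ with $j$ large, so $\Theta_j\ne0$ on a dense set.

At a point of this set, the $k$-plane in $T^*M$ defined by $\Theta_j$ contains all the covectors $\iota_v\eta_j$. By \eqref{eq:linear} it also contains the image of $\theta_j$. Hence $\iota_v\eta_j\wedge(\wedge^k\theta_j)=0$ on a dense set, and so everywhere.

Thus $\eta_j-\theta_j^*\omega$ is a null sequence of cocycles in $(\mathrm L)$. Lemma \ref{lem:division}(iii) gives $\eta_j=\theta_j^*\omega_j$ with $\omega_j\to\omega$. Write $\omega_j=\omega(B_j\cdot,\cdot)$. The endomorphism $B_j$ is self-adjoint for $\omega$ and tends to $1$, so the same is true of its square root $g_j$, defined by the binomial series. Then $g_j^*\omega=\omega_j$, and we replace $\theta_j$ by $g_j\theta_j$.
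\end{proof}

\begin{corollary}
On a compact manifold the generic forms are open in $\Zk(M)$. A generic form whose rank drops somewhere is not a limit of pre-symplectic forms of rank $k$.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem \ref{thm:factor}. For the second, Lemma \ref{lem:normal} shows that points of positive corank persist under perturbation of $\theta$.
\end{proof}

\begin{example}\label{ex:fail}
Transversality cannot be omitted. On $\RR^4$, with coordinates $x,y,z,w$, let
$$\eta_\varepsilon=dz\wedge(x\,dx+y\,dy)+\varepsilon\,(x\,dy\wedge dz+y\,dz\wedge dx-2z\,dx\wedge dy).$$
These forms are closed and have rank at most $2$. The form $\eta_0$ is the pull-back of an area form along a non-generic map.

Suppose $\eta_\varepsilon=\alpha\wedge\beta$ near the origin, with $\varepsilon\neq0$. After a constant linear change of $(\alpha,\beta)$ we may assume $\beta(0)=0$. Then every first derivative of $\eta_\varepsilon$ at the origin is divisible by $\alpha(0)$. These derivatives span the same space as $dy\wedge dz$, $dz\wedge dx$ and $dx\wedge dy$, which have no common factor. So $\eta_\varepsilon$ does not factor.
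\end{example}

\subsection{The proof of Proposition \ref{prop:stable}}\label{subsec:proof}

Equation \eqref{eq:linear} is linear in $\theta_j$, so local solutions can be patched by a partition of unity. It therefore suffices to work near one point. We use induction on the corank $s$ at that point, for all bundles and base manifolds at once.

If $s=0$, then for large $j$ the section $\Theta_j$ defines a subbundle of $E$ near the point, and these subbundles converge to the image of $\theta$. We let $\theta_j$ be $\theta$ followed by the orthogonal projection to this subbundle.

Let $s\ge1$, and let $\theta$ be the model near the origin of $W\times P$. We may transform $\Theta_j$ by changes of frames and coordinates which converge to the identity. We may also, finitely many times, shrink the neighborhood of the origin and discard finitely many $j$. The first three steps use this freedom to make $\Theta_j-\Theta$ flat along $\{x=0\}$.

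\subsubsection{\underline{The linearized Pl\"ucker equations}}
Let $V_d$ be the space of homogeneous polynomial maps $W\to\wedge^k\RR^n$ of degree $d$, with some inner product. We have $\Theta\in V_s$. Put
$$T_d:=\{e\in V_d\mid Q(\Theta,e)=0\}.$$
There is a constant $C$ such that
\begin{equation}\label{eq:inj}
|e|\le C\,|Q(\Theta,e)|\qquad\text{for }e\in T_d^\perp,\ d\le s.
\end{equation}
Write a polynomial $n\times k$ matrix as $u=(u',u'')$, where $u'$ consists of the first $k-s$ columns. Say that $u$ has {\em weight} $l$ if $u'$ is homogeneous of degree $l$ and $u''$ of degree $l+1$. By Lemma \ref{lem:division}(i) for $(\mathrm P)$,
\begin{equation}\label{eq:T}
T_{s+l}=\{L(u)\mid u\text{ has weight }l\}.
\end{equation}
The first $k-s$ rows of $u''$ do not contribute to $L(u)$, since the first $k-s$ columns of $\theta$ are the corresponding basis vectors. We draw two conclusions.
\begin{itemize}
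\item[(a)] $T_d=0$ for $d<s-1$, and $w\mapsto\partial_w\Theta$ is an isomorphism $W\to T_{s-1}$. Only injectivity needs comment. If $\partial_w\Theta=0$, then $\diag(0,w)=\theta\xi$ for a polynomial matrix $\xi$, by exactness of $(\mathrm P)$. Setting $x=0$ gives $w=0$.
\item[(b)] $T_s$ is the tangent space at $\Theta$ to its orbit under $H:=GL(n)\times GL(W)$. Indeed, constant $u'$ are produced by $\mathfrak{gl}(n)$, and the last $n-k+s$ rows of a linear $u''$ are produced by $\mathfrak{gl}(W)$. Conversely, the orbit consists of solutions of the Pl\"ucker equations.
\end{itemize}

\subsubsection{\underline{Step 1: locating the singular stratum}}
Expand $\Theta_j(y+x,p)$ in powers of $x$, and project the term of degree $s-1$ orthogonally to $T_{s-1}$. As a function of $(y,p)$, the result converges to $\partial_y\Theta$. By (a) and the implicit function theorem, it vanishes along the graph of a smooth function $y_j(p)$ with $y_j\to0$. We translate $x$ by $y_j(p)$.

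Now the Taylor coefficients $e_d(p)\in V_d$ of $\Theta_j-\Theta$ at $x=0$ satisfy $e_d\in T_d^\perp$ for all $d<s$. The part of degree $s+d$ of the equation $Q(\Theta_j,\Theta_j)=0$ is
$$2Q(\Theta,e_d)=-\sum_{a+b=s+d}Q(e_a,e_b).$$
If $d<s$, then in each summand one of $a,b$ is less than $s$. So \eqref{eq:inj} yields
$$\sum_{d<s}|e_d|\le C'\Big(\sum_{d<2s}|e_d|\Big)\sum_{d<s}|e_d|.$$
The factor in parentheses tends to $0$ uniformly in $p$. Hence $e_d=0$ for $d<s$ once $j$ is large.

\subsubsection{\underline{Step 2: the leading term}}
The leading term $\Theta+e_s(p)\in V_s$ now satisfies the Pl\"ucker equations. By (b) and the inverse function theorem, it equals $h_j(p)\cdot(\Theta+e(p))$, where $h_j\colon P\to H$ tends to $1$ and $e(p)\in T_s^\perp$ tends to $0$. The Pl\"ucker equations are $H$-invariant, so $2Q(\Theta,e)=-Q(e,e)$. By \eqref{eq:inj} this forces $e=0$ for large $j$. After acting by $h_j^{-1}$ we have
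$$\Theta_j=\Theta+O(|x|^{s+1}).$$

\subsubsection{\underline{Step 3: the higher terms}}
We construct matrices $u_l(p)$ of weight $l\ge1$, each tending to $0$ as $j\to\infty$, such that
$$\Theta_j=\wedge^k(\theta+u_1+\dots+u_l)+O(|x|^{s+l+1}).$$
Suppose $u_1,\dots,u_{l-1}$ are given, and put $\Lambda=\wedge^k(\theta+u_1+\dots+u_{l-1})$. Then $\Theta_j-\Lambda=e+O(|x|^{s+l+1})$, where $e(p)\in V_{s+l}$ tends to $0$. Both $\Theta_j$ and $\Lambda$ are decomposable, so
$$0=Q(\Theta_j+\Lambda,\Theta_j-\Lambda)=2Q(\Theta,e)+O(|x|^{2s+l+1}).$$
Thus $e\in T_{s+l}$. By \eqref{eq:T} we can take for $u_l$ the image of $e$ under a fixed linear right inverse of $L$.

By (A3) there are smooth maps $\theta_j^0\to\theta$ with Taylor series $\theta+\sum_lu_l$ along $\{x=0\}$. The difference $\Theta_j-\wedge^k\theta_j^0$ is flat along $\{x=0\}$. The Schur complement of $\theta_j^0$ is $x+O(|x|^2)$. So the changes of frames and coordinates of Lemma \ref{lem:normal}, which turn $\theta_j^0$ into $\theta$, preserve $\{x=0\}$. After applying them, $\Theta_j-\Theta$ is flat along $\{x=0\}$.

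\subsubsection{\underline{Step 4: blowing up}}
Let $S\subset W$ be the unit sphere. On $(-\epsilon,\epsilon)\times S\times P$ define
$$\tilde\theta(\rho,v,p)=\diag(1_{k-s},v),\qquad\tilde\Theta=\wedge^k\tilde\theta,\qquad\tilde\Theta_j(\rho,v,p)=\rho^{-s}\Theta_j(\rho v,p).$$
The rank strata of $W$ are cones, hence transverse to $S$. So $\tilde\theta$ is generic, and its corank is everywhere less than $s$. By Step 3, $\tilde\Theta_j$ is smooth and decomposable, it converges to $\tilde\Theta$, and $\tilde\Theta_j-\tilde\Theta$ is flat along $\{\rho=0\}$. Since $S$ is compact, the induction hypothesis gives, after shrinking $\epsilon$ and $P$, maps $\tilde\theta_j\to\tilde\theta$ with $\tilde\theta_j(f)\wedge\tilde\Theta_j=0$.

It follows that $\tilde\theta_j(f)\wedge\tilde\Theta$ is flat along $\{\rho=0\}$. As $\tilde\Theta$ does not depend on $\rho$, the coefficients $t_{j,l}$ of the Taylor series of $\tilde\theta_j$ in $\rho$ satisfy $t_{j,l}(f)\wedge\tilde\Theta=0$ on $S\times P$. Lemma \ref{lem:division}(ii) for $(\mathrm K_1)$ gives unique smooth $k\times k$ matrices $B_{j,l}$ with $t_{j,l}=\tilde\theta B_{j,l}$. By the open mapping theorem, $B_{j,0}\to1$ and $B_{j,l}\to0$ for $l>0$. By (A3) there are smooth matrices $B_j\to1$ with these Taylor coefficients. After shrinking again,
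$$w_j:=\tilde\theta_jB_j^{-1}-\tilde\theta$$
is defined for large $j$, is flat along $\{\rho=0\}$, and tends to $0$. For $\rho>0$ set
$$\theta_j(\rho v,p):=(\tilde\theta+w_j)\,\diag(1_{k-s},\rho\,1_s)=\theta(\rho v,p)+w_j\,\diag(1_{k-s},\rho\,1_s).$$
This map satisfies \eqref{eq:linear} for $x\neq0$.

A derivative of order $m$ in $(x,p)$ is a combination of derivatives of order at most $m$ in $(\rho,v,p)$, with coefficients that are $O(\rho^{-m})$. By flatness and Taylor's formula, the derivatives of order $m$ of $\theta_j-\theta$ are therefore bounded by $C_m\,\rho\,\|w_j\|_{\mathcal C^{2m+1}}$. So $\theta_j$ extends smoothly over $\{x=0\}$, satisfies \eqref{eq:linear} there by continuity, and converges to $\theta$. This proves Proposition \ref{prop:stable}.\qed

\section{\textsf{The Fedosov dg Lie algebra}}\label{sec:fedosov}

We now show that closedness of $\theta^*\omega$ amounts to the existence of a flat connection with leading term $\theta$. This leads to the Maurer-Cartan equation.

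\subsection{Flat connections}

Let $\cO=\prod_{l\ge0}S^l\nu^*$ be the bundle of formal functions on the fibres of $\nu$. Subscripts denote components with respect to $l$, and spaces of sections carry the product topology. We identify $\nu$ with $S^1\nu^*$ by $v\mapsto\omega(\cdot,v)$, and normalize the fibrewise Poisson bracket by $\{v,f\}=\partial_vf$. Then $\{v,w\}=\omega(v,w)$ and $\{S^a\nu^*,S^b\nu^*\}\subset S^{a+b-2}\nu^*$.

The bracket makes $\Omega(M,\cO)$ into a graded Lie algebra, in which $\Omega(M)$ is central. For $\theta\in\Omega^1(M,\nu)$ we have
$$\tfrac12\{\theta,\theta\}=\theta^*\omega,\qquad\{\theta,\cdot\}=\delta,$$
where $\delta$ is the differential of the complexes $(\mathrm K_d)$. For generic $\theta$, Lemma \ref{lem:division} therefore says:
\begin{itemize}
\item[$(\ast)$] If $q\le2$ and $l\ge1$, every $\delta$-closed element of $\Omega^q(M,S^l\nu^*)$ is $\delta$-exact; for $q=0$ it is zero. Every form of degree $1$ or $2$ annihilated by $\Theta$ is $\delta$-exact.
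\end{itemize}

Fix a symplectic connection $\nabla$ on $\nu$. On $\Omega(M,\cO)$ we have $\nabla^2=\{R_\nabla,\cdot\}$, where $R_\nabla\in\Omega^2(M,S^2\nu^*)$ and $\nabla R_\nabla=0$. For $A\in\Omega^1(M,\cO_{\ge1})$ put
$$D_A=\nabla+\{A,\cdot\},\qquad\cR(A)=R_\nabla+\nabla A+\tfrac12\{A,A\}.$$
Then $D_A^2=\{\cR(A),\cdot\}$, and the Bianchi identity $D_A\cR(A)=0$ holds. The components of $\cR(A)$ are $\cR(A)_0=A_1^*\omega$ and
\begin{equation}\label{eq:comp}
\cR(A)_l=\{A_1,A_{l+1}\}+(\text{an expression in }A_1,\dots,A_l),\qquad l\ge1.
\end{equation}
We call $A$ {\em flat} if $\cR(A)_l=0$ for all $l\ge1$. In that case $A_1^*\omega$ is closed by the Bianchi identity, so it lies in $\Zk(M)$.

Let $\cG$ be the group of automorphisms of $\cO$ of the form $g_0\circ\exp\{h,\cdot\}$, with $g_0\in\Gamma(Sp(\nu))$ and $h\in\Gamma(\cO_{\ge3})$. It acts on the elements $A$ by $D_{g\cdot A}=gD_Ag^{-1}$. The action preserves flatness, and $(g\cdot A)_1=g_0A_1$. If $h$ has lowest component $h_{l+2}$, then
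\begin{equation}\label{eq:gauge}
\exp\{h,\cdot\}\cdot A=A-\{A_1,h_{l+2}\}+(\text{components of index}>l+1).
\end{equation}

\begin{proposition}\label{prop:flat}
Let $\theta$ be generic, with $\theta^*\omega$ closed.
\begin{enumerate}
\item[(i)] There is a flat $A$ with $A_1=\theta$.
\item[(ii)] If $A'$ is flat, $A_1'$ is generic and $A_1'^*\omega=\theta^*\omega$, then $A'=g\cdot A$ for a unique $g\in\cG$.
\item[(iii)] Let $M$ be compact, and let $\theta_j\to\theta$ with $\theta_j^*\omega$ closed. For large $j$ there are flat $A^j$ with $A^j_1=\theta_j$ and $A^j\to A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $l\ge1$. Suppose $A_1,\dots,A_l$ have been chosen so that $\cR(A)_i=0$ for $1\le i<l$, and choose the higher components provisionally. The component of index $l-1$ of the Bianchi identity reads $\delta\cR(A)_l=0$; for $l=1$ this uses $d(\theta^*\omega)=0$. By $(\ast)$ we have $\cR(A)_l=\delta u$. By \eqref{eq:comp}, subtracting $u$ from $A_{l+1}$ makes $\cR(A)_l$ vanish.

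(ii) By Lemma \ref{lem:unique}, after acting by $\Gamma(Sp(\nu))$ we may assume $A_1'=\theta$. Suppose that $A$ and $A'$ agree up to index $l$. Then $\delta(A'_{l+1}-A_{l+1})=0$ by \eqref{eq:comp}, so $A'_{l+1}-A_{l+1}=\delta h$ with $h\in\Gamma(S^{l+2}\nu^*)$. By \eqref{eq:gauge}, $\exp\{-h,\cdot\}\cdot A$ agrees with $A'$ up to index $l+1$. The infinite product of these corrections stabilizes in each index and defines $g$.

If $g$ fixes $A$, then $g_0=1$ by Lemma \ref{lem:unique}. The lowest component of $h$ is then $\delta$-closed by \eqref{eq:gauge}, hence zero by $(\ast)$. So $g=1$.

(iii) Run the recursion of (i) for $\theta_j$, taking $A_{l+1}$ as the provisional value of $A^j_{l+1}$. If $A^j_i\to A_i$ for $i\le l$, the cocycle to be removed tends to $\cR(A)_l=0$. By Lemma \ref{lem:division}(iii) its primitive can be chosen to tend to $0$. This works for all $j\ge j_0$, with $j_0$ independent of $l$.
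\end{proof}

\subsection{The Fedosov dg Lie algebra of a generic form}

Let $\eta=\theta^*\omega$ be generic, and choose a flat $A$ with $A_1=\theta$. The operator $D:=D_A$ squares to zero and restricts to $d$ on $\Omega(M)$.

\begin{definition}
The \emph{Fedosov dg Lie algebra} of $\eta$ is
$$\g:=\big(\Omega(M,\cO)/\Omega(M),\,D,\,\{\cdot,\cdot\}\big).$$
We identify it with $\Omega(M,\cO_{\ge1})$ as a graded vector space. We write $\MC(\g)$ for the set of $a\in\g^1$ with $Da+\frac12\{a,a\}=0$ in $\g$, and $\MC^\circ(\g)$ for the subset on which $\theta+a_1$ is generic.
\end{definition}

A change of $\nabla$ can be absorbed into $A_2$. So, by Lemma \ref{lem:unique} and Proposition \ref{prop:flat}(ii), $\g$ depends only on $\eta$, up to canonical isomorphism.

In $\Omega(M,\cO)$ we have
\begin{equation}\label{eq:curv}
\cR(A+a)=\eta+Da+\tfrac12\{a,a\}.
\end{equation}
Hence $a$ is a Maurer-Cartan element exactly when $A+a$ is flat. The group $\cG$ acts on $\MC(\g)$ by $a\mapsto g\cdot(A+a)-A$, and preserves $\MC^\circ(\g)$. This is the gauge action of the subalgebra $\Gamma(\cO_{\ge2})\subset\g^0$. We can now prove the main theorem.

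\begin{theorem}\label{thm:main}
Let $\eta\in\Zk(M)$ be generic, with normal bundle $(\nu,\omega)$. The formula
$$\Phi(a):=(\theta+a_1)^*\omega=\eta+\delta a_1+a_1^*\omega$$
defines a $\cG$-invariant map $\Phi\colon\MC(\g)\to\Zk(M)$, with the following properties.
\begin{enumerate}
\item[(i)] $\cG$ acts freely on $\MC^\circ(\g)$, and $\Phi$ induces a bijection from $\MC^\circ(\g)/\cG$ onto the set of generic forms with normal bundle isomorphic to $(\nu,\omega)$.
\item[(ii)] If $M$ is compact, then $\MC^\circ(\g)$ is open in $\MC(\g)$, its image is open in $\Zk(M)$, and the bijection is a homeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a\in\MC(\g)$, then $A+a$ is flat, so $\Phi(a)$ is closed and of rank at most $k$. Invariance follows from $(g\cdot(A+a))_1=g_0(\theta+a_1)$.

(i) A generic form with normal bundle isomorphic to $(\nu,\omega)$ equals $\theta'^*\omega$ for a generic $\theta'\in\Omega^1(M,\nu)$. Proposition \ref{prop:flat}(i) provides a preimage. By Proposition \ref{prop:flat}(ii), its preimages in $\MC^\circ(\g)$ form a single free orbit.

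(ii) The set $\MC^\circ(\g)$ is open by Lemma \ref{lem:normal}, and $\Phi$ is clearly continuous. Let $a\in\MC^\circ(\g)$, and let $\eta_j\to\Phi(a)$ in $\Zk(M)$. Theorem \ref{thm:factor} gives generic $\theta_j\to\theta+a_1$ with $\eta_j=\theta_j^*\omega$. Proposition \ref{prop:flat}(iii), applied to $A+a$, gives $a^j\in\MC^\circ(\g)$ with $\Phi(a^j)=\eta_j$ and $a^j\to a$. Since $\Zk(M)$ is metrizable, this shows that $\Phi\colon\MC^\circ(\g)\to\Zk(M)$ is an open map. Together with (i), this proves the claim.
\end{proof}

\begin{remark}\label{rem:regular}
Let $\eta$ have constant rank, and let $M$ be compact or not. By (i), the Maurer-Cartan elements for which $\theta+a_1$ is onto parametrize, modulo $\cG$, all pre-symplectic forms of rank $k$ with normal bundle isomorphic to $(\nu,\omega)$. Homotopic symplectic bundles are isomorphic, so this set contains the path component of $\eta$ in $\Presym^k(M)$.

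It also contains a $\mathcal C^0$-neighborhood of $\eta$. Indeed, let $G$ be a complement to the kernel of $\eta$, and let $\eta'\in\Presym^k(M)$ be such that $(1-t)\eta+t\eta'$ is non-degenerate on $G$ for $t\in[0,1]$. Then the normal bundle of $\eta'$ is $(G,\eta'|_G)\cong(G,\eta|_G)$.
\end{remark}

\subsection{Cohomology}

The cohomology of $\g$ in low degrees can be computed with ordinary differential forms. Consider the linear part of $\Phi$, extended to all degrees:
$$\kappa\colon\g^q\to\Omega^{q+1}_\hor(M),\qquad\kappa(a)=\delta a_1.$$
The component of index $0$ of the identity $D^2a=0$ in $\Omega(M,\cO)$ says that $d\circ\kappa=-\kappa\circ D$.

\begin{proposition}\label{prop:cohom}
The map $\kappa$ induces isomorphisms $H^0(\g)\cong H^1_\hor(M)$ and $H^1(\g)\cong H^2_\hor(M)$, and an injection $H^2(\g)\to H^3_\hor(M)$. If $\eta$ has constant rank, then $\kappa$ is a quasi-isomorphism.
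\end{proposition}

\begin{proof}
Let $a\in\ker\kappa$ be a non-zero cocycle of degree $q\le2$, with lowest component $a_l$. Then $\delta a_l=0$. For $l=1$ this says that $\kappa(a)=0$, and for $l\ge2$ it is a component of $Da=0$. By $(\ast)$ we have $q>0$ and $a_l=\delta b$, where $b\in\Omega^{q-1}(M,S^{l+1}\nu^*)\subset\ker\kappa$. Replacing $a$ by $a-Db$ and iterating, we find that $H^q(\ker\kappa)=0$ for $q\le2$.

Let $I$ be the image of $\kappa$. By the long exact sequence, $H^q(\g)\to H^{q+1}(I)$ is bijective for $q\le1$ and injective for $q=2$. By $(\ast)$, $I$ agrees with $\Omega_\hor(M)$ in degrees at most $2$. So $H^\bullet(I)\to H^\bullet_\hor(M)$ is bijective in degrees at most $2$ and injective in degree $3$.

If the rank is constant, the untruncated complexes $(\mathrm K_d)$ are pointwise exact, and the argument applies in all degrees.
\end{proof}

\section{\textsf{Relation to the Koszul $L_\infty$-algebra}}\label{sec:koszul}

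In this section $\eta$ has constant rank $k$, and $M$ need not be compact. We show that $\g$ is a model for the deformation theory of \cite{SZ}.

Let $K$ be the kernel of $\eta$ and $G$ a complement. Locally $\eta=\sum_ip_i\wedge q_i$ for a frame $(p_i,q_i)$ of the annihilator of $K$. Let $(X_i,Y_i)$ be the dual frame of $G$. The bivector field used in \cite{SZ} is $Z=\sum_iX_i\wedge Y_i$, and $\iota_Z=\sum_i\iota_{X_i}\iota_{Y_i}$. We quote the following from \cite[Propositions 3.5, 3.6, 3.10 and Theorem 3.17]{SZ}.
\begin{itemize}
\item There is an $L_\infty[1]$-structure $\lambda$ on $\Omega(M)[2]$ for which $\Omega_\hor(M)[2]$ is a subalgebra. This subalgebra is the {\em Koszul $L_\infty[1]$-algebra}.
\item Let $R_Z$ be the coderivation with $R_Z(\alpha\odot\beta)=\iota_Z(\alpha\wedge\beta)-\iota_Z\alpha\wedge\beta-\alpha\wedge\iota_Z\beta$. Then $\psi=e^{R_Z}$ is an $L_\infty[1]$-isomorphism from $(\Omega(M)[2],\lambda)$ to $(\Omega(M)[2],d)$.
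\item The parametrization of \cite{SZ} is $\exp_\eta(\beta)=\eta+\psi_*(\beta)$, for small $2$-forms $\beta$.
\end{itemize}

We describe an $L_\infty[1]$-structure on $V$ by its formal vector field on the degree zero elements of $\m\otimes V$, where $\m$ runs over the finite-dimensional nilpotent graded commutative algebras. Morphisms are then formal maps which relate the vector fields. On $\g[1]$ we use the vector field $a\mapsto Da+\frac12\{a,a\}$. The opposite overall sign, used in \cite{SZ}, gives an isomorphic structure.

\begin{theorem}\label{thm:koszul}
There is an $L_\infty[1]$-quasi-isomorphism $\chi$ from $\g[1]$ to the Koszul $L_\infty[1]$-algebra, with linear part $\kappa$, such that $\exp_\eta\circ\chi_*=\Phi$ as formal maps.
\end{theorem}

\begin{proof}
Let $a\in\m\otimes\g$ have total degree $1$. Put $\vartheta=\theta+a_1$ and $\Psi(a)=\vartheta^*\omega-\eta$. By \eqref{eq:curv}, the vector field of $\g[1]$ at $a$ is $\cR(A+a)_{\ge1}$. The component of index $0$ of the Bianchi identity is
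\begin{equation}\label{eq:bianchi0}
d\Psi(a)+\{\vartheta,\cR(A+a)_1\}=0.
\end{equation}
For a parameter $\varepsilon$ of degree $-1$, this gives
$$\Psi\big(a+\varepsilon\,\cR(A+a)_{\ge1}\big)=\Psi(a)-\varepsilon\{\vartheta,\cR(A+a)_1\}=\Psi(a)+\varepsilon\,d\Psi(a).$$
So $\Psi$ is a morphism from $\g[1]$ to $(\Omega(M)[2],d)$. We define $\chi:=\psi^{-1}\circ\Psi$. Its linear part is $\kappa$, and $\exp_\eta\circ\chi_*=\Phi$. In view of Proposition \ref{prop:cohom}, it remains to show that $\chi_*(a)$ is horizontal for all $\m$ and $a$.

We have $\chi_*(a)=\gamma_1$, where $\gamma_t$ is the solution, polynomial in $t$, of
$$\dot\gamma_t=-\tfrac12R_Z(\gamma_t\odot\gamma_t)=-\sum_i\iota_{X_i}\gamma_t\wedge\iota_{Y_i}\gamma_t,\qquad\gamma_0=\Psi(a).$$
This is a Hamilton--Jacobi equation, and we follow a critical value along it. Work locally, and put $\mathcal B=(\RR\oplus\m)\otimes\Gamma(\wedge K^*)$. Then $(\RR\oplus\m)\otimes\Omega(M)$ is the exterior algebra $\mathcal B[p,q]$. Let $\pi_t\colon\mathcal B[p,q]\to\mathcal B$ be the morphism of graded $\mathcal B$-algebras determined by
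\begin{equation}\label{eq:crit}
\pi_t(q_i)=-(1-t)\,\pi_t(\iota_{X_i}\gamma_t),\qquad\pi_t(p_i)=(1-t)\,\pi_t(\iota_{Y_i}\gamma_t).
\end{equation}
Since $\m$ is nilpotent, iteration shows that these equations have a unique solution, and that it is polynomial in $t$. For $t<1$ they say that $\pi_t$ annihilates $\iota_v\big(\gamma_t+\eta/(1-t)\big)$ for all $v\in G$. Define
$$f_t:=\pi_t\Big(\gamma_t+\frac{\eta}{1-t}\Big).$$
By \eqref{eq:crit}, $\pi_t(\eta)$ is divisible by $(1-t)^2$, and $\pi_1$ is the restriction to $K$. So $f_t$ is a polynomial, and $f_1=\gamma_1|_K$.

When we differentiate $f_t$, the terms coming from the $t$-dependence of $\pi_t$ vanish by the chain rule and the annihilation property. Using \eqref{eq:crit} once more,
$$\dot f_t=\pi_t(\dot\gamma_t)+\frac{\pi_t(\eta)}{(1-t)^2}=\frac{\sum_i\pi_t(q_i)\pi_t(p_i)+\pi_t(\eta)}{(1-t)^2}=0.$$

Finally $\eta+\gamma_0=\vartheta^*\omega=\sum_ip_i'\wedge q_i'$, where the components $p_i',q_i'$ of $\vartheta$ are congruent to $p_i,q_i$ modulo $\m$. The equations $\pi_0\big(\iota_v\sum_ip'_i\wedge q'_i\big)=0$, for $v\in G$, are a linear system in the $\pi_0(p_i')$ and $\pi_0(q_i')$. Its matrix has even entries and is invertible modulo $\m$, hence invertible. So these elements vanish, and $f_0=0$. We conclude that $\gamma_1|_K=f_1=0$.
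\end{proof}

\section{\textsf{Obstructions}}\label{sec:obstr}

We return to an arbitrary generic form $\eta$. A closed horizontal $2$-form $\beta$ is {\em formally unobstructed} if there is a power series $\eta_t=\eta+t\beta+\cdots$ of closed $2$-forms with $\eta_t^{r+1}=0$.

\subsection{A criterion for unobstructedness}

Criteria of the following type are known for closed forms of constant pointwise type \cite{Goto,Pap}.

\begin{proposition}
If $H^3_\hor(M)\to H^3(M)$ is injective, then every closed horizontal $2$-form is formally unobstructed.
\end{proposition}

\begin{proof}
Let $\beta$ be such a form. By Proposition \ref{prop:cohom}, and because $\kappa$ maps $\g^0$ onto $\Omega^1_\hor(M)$, we have $\beta=\kappa(b)$ for a cocycle $b\in\g^1$. Suppose $a=tb+\cdots$ solves the Maurer-Cartan equation modulo $t^l$, with $l\ge2$. Let $o\in\g^2$ be the coefficient of $t^l$ in $Da+\frac12\{a,a\}$. It is a cocycle, by the Bianchi identity.

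Equation \eqref{eq:bianchi0} holds for singular $\eta$ as well, and its coefficient of $t^l$ shows that $\kappa(o)$ is exact in $\Omega(M)$. The composition $H^2(\g)\to H^3_\hor(M)\to H^3(M)$ is injective, so $o=Du$ for some $u\in\g^1$. Then $a-t^lu$ is a solution modulo $t^{l+1}$. In the limit we obtain a formal Maurer-Cartan element, and we apply $\Phi$ to it.
\end{proof}

\subsection{An obstructed form on the four-sphere}

There is no pre-symplectic form of rank $2$ on $S^4$, since $TS^4$ has no subbundle of rank $2$. Generic forms do exist, and the mechanism behind the example of \cite[Section 5.1]{SZ} obstructs some of their deformations.

View $S^4$ as the unit sphere in $\mathbb C^2\times\RR$. The map $(|z_1|^2,|z_2|^2)$ has a regular fibre consisting of two tori. By Example \ref{ex:generic}(b), a small perturbation gives $f\colon S^4\to\RR^2$ with a regular fibre of the same kind, and such that the pull-back $\eta$ of the standard area form is generic. Near one of the tori, $f$ is the projection $B\times T^2\to B$ for a disk $B$.

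Let $\varphi_1,\varphi_2$ be angular coordinates on $T^2$. Choose $u,v\in\mathcal C_c^\infty(B)$ such that $du\wedge dv=h\,\eta$ with $h\not\equiv0$. The form
$$\beta=du\wedge d\varphi_1+dv\wedge d\varphi_2,$$
extended by zero, is closed and horizontal. Suppose that $(\eta+t\beta+t^2\gamma)^2$ vanishes modulo $t^3$, with $\gamma$ closed. Then
$$\eta\wedge\gamma=-\tfrac12\,\beta\wedge\beta=h\,\eta\wedge d\varphi_1\wedge d\varphi_2,$$
so the integral of $\gamma$ over $\{b\}\times T^2$ is $4\pi^2h(b)$. By Stokes' theorem this integral does not depend on $b$. But $h$ is non-zero and has compact support, a contradiction. So $\beta$ is obstructed.

\appendix
\section{Reminder on flatness and lifting}

We use the following classical results.
\begin{itemize}
\item[(A1)] {\em Acyclicity lemma} \cite{PS}. Let $0\to C^0\to\dots\to C^l$ be a complex of finite free modules over a Noetherian local ring of depth at least $l$. If its cohomology modules in degrees $<l$ have finite length, then they vanish.
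\item[(A2)] {\em Flatness} \cite[Chapter VI]{Mal1}. The ring of germs of smooth functions at a point of $\RR^m$ is flat over the ring of real-analytic germs. It is therefore flat over the polynomial ring in any subset of the coordinates.
\item[(A3)] {\em Lifting of sequences.} A continuous linear surjection between Fr\'echet spaces is open, so every convergent sequence lifts to a sequence converging to any prescribed lift of its limit. By Borel's lemma this applies to the Taylor expansion
$$\mathcal C^\infty(W\times N)\to\prod_{d\ge0}\mathcal C^\infty(N)\otimes S^dW^*,$$
for any finite-dimensional vector space $W$ and any manifold $N$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CLN} C.~Camacho and A.~Lins Neto, \emph{The topology of integrable differential forms near a singularity}, Publ. Math. IH\'ES 55 (1982), 5--35.

\bibitem{CP} F.~Cukierman and J.~V.~Pereira, \emph{Stability of holomorphic foliations with split tangent sheaf}, Amer. J. Math. 130 (2008).

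\bibitem{EW} C.~Emmrich and A.~Weinstein, \emph{The differential geometry of Fedosov's quantization}, arXiv:hep-th/9311094.

\bibitem{Fed} B.~Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. 40 (1994), 213--238.

\bibitem{GTZ} S.~Geudens, A.~G.~Tortorella and M.~Zambon, \emph{Deformations of symplectic foliations}, arXiv:2110.05298.

\bibitem{Goto} R.~Goto, \emph{Moduli spaces of topological calibrations, Calabi-Yau, hyperK\"ahler, $G_2$ and $Spin(7)$ structures}, Internat. J. Math. 15 (2004).

\bibitem{GMS} M.~Gualtieri, M.~Matviichuk and G.~Scott, \emph{Deformation of Dirac structures via $L_\infty$ algebras}, arXiv:1702.08837.

\bibitem{KO} T.~Kim and Y.-G.~Oh, \emph{Stratifications associated to generic closed two-forms and stratified $L_\infty$ spaces}, arXiv:2602.24099.

\bibitem{Kon} M.~Kontsevich, \emph{Rozansky-Witten invariants via formal geometry}, arXiv:dg-ga/9704009.

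\bibitem{Mal1} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{Mal2} B.~Malgrange, \emph{Frobenius avec singularit\'es, 2. Le cas g\'en\'eral}, Invent. Math. 39 (1977), 67--89.

\bibitem{Pap} G.~Papayanov, \emph{Goto's deformation theory of geometric structures, a Lie-theoretical description}, arXiv:1607.07509.

\bibitem{PdS} J.~V.~Pereira and J.~P.~dos Santos, \emph{Distributions with locally free tangent sheaf}, arXiv:2408.10057.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem{Saito} K.~Saito, \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier 26 (1976), no.~2, 165--170.

\bibitem{SZ} F.~Sch\"atz and M.~Zambon, \emph{Deformations of pre-symplectic structures and the Koszul $L_\infty$-algebra}, arXiv:1703.00290.

\bibitem{SZDirac} F.~Sch\"atz and M.~Zambon, \emph{Deformations of pre-symplectic structures: a Dirac geometry approach}, SIGMA 14 (2018), 128.

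\bibitem{SZgauge} F.~Sch\"atz and M.~Zambon, \emph{Gauge equivalences for foliations and pre-symplectic structures}, arXiv:1810.04555.

\end{thebibliography}

\end{document}
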